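# Symmetric nonnegative nonlocal models of arbitrary order for the Neumann problem on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we construct a nonlocal approximation of the Neumann problem on a compact manifold with boundary. It has horizon $2\delta$ and a symmetric nonnegative interaction kernel, and it contains no derivative of the unknown or of the data. If the solution lies in $H^{k+1}$, the error is $O(\delta^k)$ in $H^1$ and $O(\delta^{k+1})$ in $L^2$. These exponents are sharp. The best previous order was two.

## 1. Introduction

Let $M\subset\mathbb R^d$ be a compact connected smooth submanifold of dimension $m\ge1$ with smooth boundary. Consider
$$-\Delta u=f\ \text{ in }M,\qquad \partial_nu=g\ \text{ on }\partial M,\qquad \int_Mu=0 .$$
More generally, let $\ell\in H^1(M)^*$ satisfy $\ell(1)=0$, and let $u$ be the mean-zero solution of
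$$\int_M\nabla u\cdot\nabla v=\ell(v)\qquad\text{for all }v\in H^1(M).\tag{1.1}$$
The classical problem corresponds to $\ell(v)=\int_Mfv+\int_{\partial M}gv$.

### Previous results

The point integral method of Li, Shi and Sun [1, 2] approximates this problem with error $O(\delta)$ in $H^1$. Second-order Neumann models were found by Tao, Tian and Du [3] in dimension one, and by You, Lu, Trask and Yu [4] for planar domains, in $L^\infty$. See also [5].

On manifolds, the best result is that of Zhang, Meng and Shi [6]. For $g=0$ they add a boundary Laplace–Beltrami term to the point integral model and prove
$$\|u_\delta\|_{H^1}\le C\|f\|_{H^1},\qquad \|u-u_\delta\|_{H^1}\le C\delta^2\|f\|_{H^3}.\tag{1.2}$$

Recently Han, Scott and Tian [7] treated Euclidean domains with a horizon that shrinks to zero at the boundary. For $u\in H^{r+1}$, $r\ge1$, they obtain order $\min\{2,r\}$ in the nonlocal energy norm and order $2$ in $L^2$.

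All these results stop at order two. I know of no earlier nonlocal Neumann model of higher order on a general curved domain.

### New results

We use models of the form
$$\frac1{\delta^2}\int_MK_\delta(x,y)\big(u_\delta(x)-u_\delta(y)\big)\,dy=\ell\big(S_\delta(x,\cdot)\big),\qquad\int_Mu_\delta=0 .\tag{1.3}$$
For classical data the right side is $\int_MS_\delta(x,\cdot)f+\int_{\partial M}S_\delta(x,\cdot)g$, so (1.3) has the same form as the point integral model. We require the following properties.

**(K)** $K_\delta$ is $C^1$, symmetric and nonnegative, and vanishes for $|x-y|\ge2\delta$. Also $K_\delta+\delta|\nabla_xK_\delta|\le C\delta^{-m}$ everywhere, and $K_\delta\ge c\delta^{-m}$ for $|x-y|\le\delta/5$.

**(S)** $S_\delta$ vanishes for $|x-y|\ge2\delta$, and $\int_MS_\delta(x,y)\,dx=1$ for all $y$. For $i\le1$ and $j\le2$, the derivative $\nabla_x^i\nabla_y^jS_\delta$ is continuous and bounded by $C\delta^{-m-i-j}$.

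By (K), the operator in (1.3) is self-adjoint, conserves mass and satisfies the maximum principle.

**Theorem 1.** Fix an integer $k\ge2$. There are constants $\delta_0,c,C>0$, depending only on $M$ and $k$, and for each $\delta\le\delta_0$ there are kernels satisfying (K) and (S), such that the following hold for every $\ell$ as above.

(a) Problem (1.3) has a unique solution $u_\delta\in L^2(M)$. It lies in $H^1(M)$, and $\|u_\delta\|_{H^1}\le C\|\ell\|_{(H^1)^*}$.

(b) For every real $r\in[0,k]$,
$$\|u-u_\delta\|_{H^1}\le C\delta^{r}\|u\|_{H^{r+1}},\qquad \|u-u_\delta\|_{L^2}\le C\delta^{r+1}\|u\|_{H^{r+1}} .$$

(c) For every integer $r\in[0,k]$, $\ \|u-u_\delta\|_{L^\infty}\le C\delta^r\|u\|_{W^{r+1,\infty}}$.

For $g=0$, elliptic regularity gives $\|u\|_{H^{s+2}}\le C\|f\|_{H^s}$ for $s\ge0$. Taking $k\ge s+1$ gives the following comparison.

| Data | $H^1$ error in [6] | $H^1$ error here | $L^2$ error here |
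|---|---|---|---|
| $f\in L^2$ | not covered | $\delta$ | $\delta^2$ |
| $f\in H^1$ | no rate | $\delta^2$ | $\delta^3$ |
| $f\in H^3$ | $\delta^2$ | $\delta^4$ | $\delta^5$ |
| $f\in H^s$, $s\ge3$ | $\delta^2$ | $\delta^{s+1}$ | $\delta^{s+2}$ |

The relation between rate and regularity in (b) is optimal in this class of models.

**Theorem 2.** Take any family of kernels satisfying (K) and (S), and any $r\ge0$. There is $c>0$ such that for each small $\delta$ some smooth $u\ne0$, with mean zero and $\partial_nu=0$, satisfies
$$\|u-u_\delta\|_{H^1}\ge c\delta^r\|u\|_{H^{r+1}},\qquad\|u-u_\delta\|_{L^2}\ge c\delta^{r+1}\|u\|_{H^{r+1}}.$$

The improvements also require a change of model.

**Proposition 3.** Let $M$ be the unit ball of $\mathbb R^m$, $m\ge2$, and let $u_\delta$ solve the model of [6].

(i) There is a fixed smooth $f$ with $\|u-u_\delta\|_{L^2}\ge c\delta^2$ for all small $\delta$.

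(ii) For each small $\delta$ there is a smooth $f\neq0$ with $\|u-u_\delta\|_{L^2}\ge c\delta^{3/2}\|f\|_{H^1}$.

The kernels in Theorem 1 are computed from tangent spaces, the distance to $\partial M$, integrals over patches of size $\delta$, and linear algebra in dimension at most $\binom{m+k}{k}$. No differential equation is solved. The source kernel $S_\delta$ may change sign, we do not quantify $\delta_0$, and we do not claim that (c) is sharp.

### Idea and credit

Let $(\chi_z)$ be a partition of unity at scale $\delta$. The operators $u\mapsto-\nabla\chi_z\cdot\nabla u$ sum to zero. We show that, on harmonic polynomials, each of them agrees with a symmetric jump operator whose kernel is positive inside the patch. In flat space this follows by projecting the Dirichlet-to-Neumann (Douglas) kernel of a higher-dimensional sphere. On $M$ a correction is needed, but it is small relative to the kernel, so positivity survives.

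Several ingredients are borrowed:

- Gaining order by averaging the right side is the principle of Collatz's *Mehrstellen* schemes and of [8].
- The weakly harmonic polynomial spaces, and the particular solutions obtained by pseudo-inversion, follow the embedded Trefftz method [9].
- Formula (4.5) is the symmetric secant update of quasi-Newton methods.
- The smoothing argument of Section 5 follows [2].
- The $L^2$ bound uses Aubin–Nitsche duality with the local dual problem, as does [7]. The $L^\infty$ bound uses Stampacchia's truncation method.

## 2. A positive kernel in flat space

Let $\mathcal P$ be the space of polynomials of degree at most $k$ on $\mathbb R^m$, with the Euclidean norm on coefficients. Write $B_t$ for the ball of radius $t$ about $0$. Put
$$w(\xi)=c_m(1-|\xi|^2)_+^2,\qquad\phi(\xi)=\tfrac{c_m}6(1-|\xi|^2)_+^3,$$
where $c_m$ is chosen so that $\int w=1$. Then $w\in C^1$, $\phi\in C^2$ and $\nabla\phi=-\xi w$.

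**Lemma 4.** There is a symmetric polynomial $J(\xi,\eta)$, strictly positive on $\overline B_1\times\overline B_1$, such that every harmonic $h\in\mathcal P$ satisfies
$$\int J(\xi,\eta)\big(h(\xi)-h(\eta)\big)w(\eta)\,d\eta=\xi\cdot\nabla h(\xi),\qquad|\xi|\le1.\tag{2.1}$$

*Proof.* Let $N=m+6$ and let $\sigma$ be the uniform probability measure on $S^{N-1}$. Let $\nu$ be the law of one coordinate, so that $d\nu=c(1-t^2)^{(N-3)/2}dt$. By the Funk–Hecke formula, for $j\in C[-1,1]$ and a spherical harmonic $H$ of degree $n$,
$$\int j(Y\cdot Y')\big(H(Y)-H(Y')\big)d\sigma(Y')=\lambda_n(j)H(Y),\qquad\lambda_n(j)=\int j\,(1-P_n)\,d\nu.\tag{2.2}$$
Here $P_n$ is the Gegenbauer polynomial of degree $n$ with $P_n(1)=1$.

For $0<b<1$ let $j_b(t)=(1+b)(1-2bt+b^2)^{-N/2}$. This is the Poisson kernel divided by $1-b$, so $\lambda_n(j_b)=(1-b^n)/(1-b)$. For $b\ge1/2$ we have $j_b|1-P_n|\le C(1-t)^{1-N/2}$, which is $\nu$-integrable. Letting $b\uparrow1$ gives
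$$\lambda_n(j_1)=n,\qquad\text{where } j_1(t)=2(2-2t)^{-N/2}\ge2^{1-N}.$$

By truncation and the Weierstrass theorem, there are polynomials $p_i\ge2^{-N}$ on $[-1,1]$ that converge to $j_1$ in $L^1((1-t)\nu)$. Let $\tilde p_i$ be the polynomial of degree less than $k$ having the same moments of orders $0,\dots,k-1$ as $j_1-p_i$, with respect to $(1-t)\nu$. These moments tend to zero, so $\tilde p_i\to0$ uniformly. Hence $j=p_i+\tilde p_i$ is positive on $[-1,1]$ for large $i$. Since $(1-P_n)/(1-t)$ is a polynomial of degree less than $k$ when $n\le k$, we get $\lambda_n(j)=n$ for $0\le n\le k$.

A uniform point of $S^{N-1}$ can be written as $Y'=(\eta,\sqrt{1-|\eta|^2}\,\theta)$, where $\eta\in\mathbb R^m$ has density $w$ and $\theta$ is independent and uniform on $S^5$. With $d\theta$ the uniform probability measure, define
$$J(\xi,\eta)=\int_{S^5}j\Big(\xi\cdot\eta+\sqrt{1-|\xi|^2}\sqrt{1-|\eta|^2}\;\theta_1\Big)\,d\theta.$$
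This function is symmetric and positive. It is a polynomial because the odd moments of $\theta_1$ vanish.

A homogeneous harmonic polynomial $h$ of degree $n\le k$ on $\mathbb R^m$ is also one on $\mathbb R^N$. Apply (2.2) at $Y=(\xi,\sqrt{1-|\xi|^2},0,\dots,0)$. The left side of (2.1) equals $nh(\xi)=\xi\cdot\nabla h(\xi)$. Linearity finishes the proof. ∎

Next we use the method of images. For $s\ge0$, let $\mathbb H_s=\{\xi=(\xi',\xi_m):\xi_m\ge-s\}$, and let $\xi^*=(\xi',-2s-\xi_m)$ be the reflection of $\xi$ in $\partial\mathbb H_s$. On $\mathbb H_s$ define
$$\phi_s(\xi)=\phi(\xi)+\phi(\xi^*),\qquad G_s(\xi,\eta)=\sum_{\tilde\xi=\xi,\xi^*}\ \sum_{\tilde\eta=\eta,\eta^*}w(\tilde\xi)w(\tilde\eta)J(\tilde\xi,\tilde\eta).$$
On $\mathbb H_s$ we have $|\xi^*|^2=|\xi|^2+4s(\xi_m+s)\ge|\xi|^2$. Therefore, uniformly in $s$,
$$\phi_s+|\nabla\phi_s|\le Cw,\qquad c\,w(\xi)w(\eta)\le G_s(\xi,\eta)\le C\,w(\xi)w(\eta).\tag{2.3}$$
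For $s>1$ the reflected terms vanish. Define
$$\mathcal H_s^0=\begin{cases}\{h\in\mathcal P:\Delta h=0,\ \partial_mh=0\text{ on }\partial\mathbb H_s\},&s\le1,\\ \{h\in\mathcal P:\Delta h=0\},&s>1.\end{cases}$$

Write $p\in\mathcal P$ as $\sum_it^ip_i(\xi')$ with $t=\xi_m+s$. The coefficient of $t^i$ in $\Delta p$ is $\Delta'p_i+(i+1)(i+2)p_{i+2}$, and $\partial_mp|_{t=0}=p_1$. Solving recursively gives two facts.

**(F1)** The map $p\mapsto(\Delta p,\partial_mp|_{t=0})$ sends $\mathcal P$ onto the space of pairs of polynomials of degrees at most $k-2$ and $k-1$, on $\mathbb R^m$ and $\mathbb R^{m-1}$ respectively.

**(F2)** If $s\le1$ and $h\in\mathcal H^0_s$, then $h(\xi^*)=h(\xi)$.

We claim that for all $s\ge0$ and $h\in\mathcal H_s^0$,
$$\int_{\mathbb H_s}G_s(\xi,\eta)\big(h(\xi)-h(\eta)\big)d\eta=-\nabla\phi_s(\xi)\cdot\nabla h(\xi).\tag{2.4}$$
For $s>1$ this is (2.1) multiplied by $w(\xi)$. For $s\le1$, use (F2) to unfold the integral to $\mathbb R^m$. By (2.1) it equals $-\sum_{\tilde\xi=\xi,\xi^*}(\nabla\phi\cdot\nabla h)(\tilde\xi)$, which is the right side by (F2).

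## 3. Rescaling and patches

Put $\varepsilon=\delta/2$ and $X=\varepsilon^{-1}M$, and identify functions on $M$ with functions on $X$ by dilation. Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$ and of the patch. Unless stated otherwise, the $L^2$ norm $\|\cdot\|$, the inner product $(\cdot,\cdot)$ and the form $a(u,v)=\int\nabla u\cdot\nabla v$ refer to $X$.

We construct kernels $K,S$ on $X$ and set
$$K_\delta(x,y)=4\varepsilon^{-m}K(x/\varepsilon,y/\varepsilon),\qquad S_\delta(x,y)=\varepsilon^{-m}S(x/\varepsilon,y/\varepsilon).$$
By (1.1), equation (1.3) becomes
$$Lu_\delta=Fu,\quad\text{where}\quad Lv(x)=\int_XK(x,y)(v(x)-v(y))\,dy,\quad Fu(x)=a(u,S(x,\cdot)).\tag{3.1}$$
On $X$, the bounds in (K) and (S) contain no powers of $\delta$. The kernels must vanish for $|x-y|\ge4$, and we need $K\ge c$ for $|x-y|\le2/5$.

### Charts

Let $\rho$ be the distance to $\partial M$ in $M$. It is smooth on a collar $\{\rho\le2\rho_0\}$. For $z\in M$ choose, measurably in $z$, an orthonormal basis $(t_i)$ of $T_zM$, with $t_m=\nabla\rho(z)$ if $\rho(z)\le\rho_0$. Let $\kappa_z(x)=((x-z)\cdot t_i)_{i=1}^m$. If $\rho(z)\le\rho_0$, replace the last component by $\rho(x)-\rho(z)$.

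The differential of $\kappa_z$ at $z$ is an isometry. By compactness and the inverse function theorem, there is $r_0>0$ such that each $\kappa_z$ maps a neighbourhood of $z$ diffeomorphically onto $B_{r_0}\cap\mathbb H_{\rho(z)}$. The derivatives of these charts and of their inverses are bounded uniformly in $z$.

For $z\in X$ put $s(z)=\operatorname{dist}(z,\partial X)$ and $\xi_z(x)=\varepsilon^{-1}\kappa_{\varepsilon z}(\varepsilon x)$. On the convex set $B_{20}\cap\mathbb H_{s(z)}$ these coordinates have the following properties.

- The metric is $I+O(\varepsilon)$ in $C^1$.
- Transition maps have second derivatives $O(\varepsilon)$, and their differentials are within $O(\varepsilon)$ of orthogonal matrices.
- If $s(z)\le20$, the last coordinate of $x$ is $s(x)-s(z)$.

In particular, intrinsic balls of radius $t\le10$ have volume comparable to $t^m$. Since $M$ is compact and embedded, $\operatorname{dist}(x,y)=(1+O(\varepsilon))|x-y|$ whenever $x,y\in X$ and $|x-y|\le4$.

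Define the patch $D_z=\xi_z^{-1}(B_2\cap\mathbb H_{s(z)})$. Put $\Theta_0=\int_{\mathbb R^m}\phi$ and $d\mu(z)=dz/\Theta_0$. Then
$$c\le\mu\{z:x\in D_z\}\le C\qquad(x\in X).\tag{3.2}$$
Each $D_z$ is convex in its coordinates, so the Poincaré inequality holds on it with a uniform constant.

### Partition of unity

Let $w_z=w\circ\xi_z$ and $\phi_z=\phi_{s(z)}\circ\xi_z$, extended by zero outside $D_z$. Put
$$\Theta(x)=\int_X\phi_z(x)\,d\mu(z),\qquad\chi_z=\phi_z/\Theta.$$

**Lemma 5.** We have $\int\chi_z\,d\mu(z)=1$, $\|\chi_z\|_{C^2}\le C$, and
$$|\chi_z-\phi_z|+|\nabla(\chi_z-\phi_z)|\le C\varepsilon w_z.\tag{3.3}$$

*Proof.* Clearly $\|\Theta\|_{C^2}\le C$. By (2.3), it suffices to show that $\Theta=1+O(\varepsilon)$ in $C^1$.

Fix $x_0$, and write $s=s(x_0)$, $\xi=\xi_{x_0}(x)$ and $\zeta=\xi_{x_0}(z)$. For $|\xi|<1/2$, only points $z$ with $|\zeta|<2$ contribute to $\Theta(x)$. Writing $\phi(\xi)=\Phi(|\xi|^2)$ with $\Phi\in C^2$, we have
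$$\phi_z(x)=\Phi\big(|\xi_z(x)|^2\big)+\Phi\big(|\xi_z(x)|^2+4s(z)s(x)\big).$$
The properties of the transition maps give $|\xi_z(x)|^2=|\xi-\zeta|^2+O(\varepsilon)$ in $C^1$ with respect to $\xi$. If $s\le20$, then $|\xi-\zeta|^2+4s(z)s(x)=|\xi-\zeta^*|^2$, where $\zeta^*$ is the reflection in $\partial\mathbb H_s$. Hence
$$\phi_z(x)=\phi(\xi-\zeta)+\phi(\xi-\zeta^*)+O(\varepsilon)\quad\text{in }C^1.$$
This also holds for $s>20$, because the reflected terms then vanish on both sides. Finally $dz=(1+O(\varepsilon))d\zeta$, and for all $\xi$,
$$\int_{\mathbb H_s}\big[\phi(\xi-\zeta)+\phi(\xi-\zeta^*)\big]d\zeta=\Theta_0.\qquad∎$$

## 4. Construction of the kernels

Fix $z\in X$ and put $s=s(z)$. We regard functions of $\xi$ as functions on $D=D_z$, and often drop the index $z$. Integrals are taken with respect to the Riemannian volume unless $d\xi$ is written.

### 4.1. Almost harmonic polynomials

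Fix $\beta\in C_c^\infty(B_{1/4})$ with $\beta\ge0$ and $\beta(0)>0$. Let $\mathbf e_m$ be the last coordinate vector. Let $\psi_1,\dots,\psi_n$ be the functions
$$\beta(\xi-\tfrac12\mathbf e_m)\,\xi^\gamma\quad(|\gamma|\le k-2),$$
together with, if $s\le1$, the functions
$$\beta(\xi+s\mathbf e_m)\,(\xi')^{\gamma'}\quad(|\gamma'|\le k-1).$$
They extend by zero to smooth functions on $X$. Define
$$T:H^1(D)\to\mathbb R^n,\qquad Tv=(a(v,\psi_l))_l,\qquad\mathcal H=\{p\in\mathcal P:Tp=0\}.$$
The space $\mathcal H$ contains the constants.

**Lemma 6.** The map $T|_{\mathcal P}$ is onto, and its Moore–Penrose right inverse $T^\dagger$ is uniformly bounded. Moreover, $\mathcal H$ has a basis $(h_i)$, orthonormal in $L^2(D,w\,dx)$, such that $h_i=h_i^0+O(\varepsilon)$ with $h^0_i\in\mathcal H^0_s$ and $|h_i^0|\le C$.

*Proof.* We have $T|_{\mathcal P}=T^0+O(\varepsilon)$, where in Euclidean notation
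$$(T^0p)_l=\int_{\mathbb H_s}\nabla p\cdot\nabla\psi_l\,d\xi=-\int_{\mathbb H_s}\psi_l\Delta p\,d\xi-\int_{\partial\mathbb H_s}\psi_l\,\partial_mp\,d\xi'.$$
Suppose $T^0p=0$. The first family of test functions vanishes on $\partial\mathbb H_s$ and gives $\int\beta(\xi-\frac12\mathbf e_m)(\Delta p)^2d\xi=0$. So $\Delta p=0$. If $s\le1$, the second family then gives $\partial_mp=0$ on $\partial\mathbb H_s$ in the same way. Thus $\ker T^0=\mathcal H_s^0$. By (F1) this space has codimension $n$, so $T^0$ is onto.

The matrix $T^0$ is continuous in $s\in[0,1]$ and constant for $s>1$. Its least singular value is therefore bounded below, and the same holds for $T|_{\mathcal P}$ when $\varepsilon$ is small. In particular, $\dim\mathcal H=\dim\mathcal H^0_s$.

The norm of $L^2(\mathbb H_s,w\,d\xi)$ is equivalent on $\mathcal P$ to the coefficient norm, uniformly in $s$. Take a basis $(h_i^0)$ of $\mathcal H_s^0$ that is orthonormal for this $L^2$ norm. The polynomials $h_i^0-T^\dagger Th_i^0=h_i^0+O(\varepsilon)$ lie in $\mathcal H$, and their Gram matrix in $L^2(D,w\,dx)$ is $I+O(\varepsilon)$. Apply Gram–Schmidt. ∎

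Let $q_l\in\mathcal P$ be the columns of $T^\dagger$. Define the uniformly bounded operators $Q:H^1(D)\to\mathcal P$ and $\Pi:L^2(D)\to\mathcal H$ by
$$Qv=T^\dagger Tv=\sum_la(v,\psi_l)\,q_l,\qquad\Pi v=\sum_i(v,wh_i)\,h_i.$$
Then $\Pi$ is a projection onto $\mathcal H$, and
$$(I-Q)\mathcal P\subset\mathcal H.\tag{4.1}$$

### 4.2. The patch kernel

For $v\in H^1(D)$ define
$$Av=-\nabla\chi\cdot\nabla v+w\sum_ia(v,\chi h_i)\,h_i.$$
For $\varphi\in L^2(D)$ and $h\in\mathcal H$, this gives
$$(Av,\varphi)=-(\nabla\chi\cdot\nabla v,\varphi)+a(v,\chi\Pi\varphi),\qquad(Av,h)=\int\chi\,\nabla v\cdot\nabla h.\tag{4.2}$$
In particular $A$ is symmetric on $\mathcal H$, $A1=0$, and $\int Av=0$.

**Lemma 7.** There is a symmetric kernel $K_z$ with $\|K_z\|_{C^1}\le C$ and
$$c\,w_z(x)w_z(y)\le K_z(x,y)\le C\,w_z(x)w_z(y),\tag{4.3}$$
such that the operator $L_zv(x)=\int K_z(x,y)(v(x)-v(y))\,dy$ satisfies
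$$L_zh=Ah\qquad\text{for all }h\in\mathcal H.\tag{4.4}$$

*Proof.* Let $L^Gv(x)=\int_DG_s(x,y)(v(x)-v(y))\,dy$, and let $b_i=Ah_i-L^Gh_i$. These functions are bounded in $C^1$. We claim that $|b_i|\le C\varepsilon w$.

In the formula for $b_i$, replace the metric by the Euclidean one, $\chi$ by $\phi_s$, and every $h_j$ by $h_j^0$. By (2.3), (3.3) and Lemma 6, this changes $b_i$ by at most $C\varepsilon w$. After the replacement, each coefficient $a(h_i,\chi h_j)$ becomes
$$\int_{\mathbb H_s}\nabla h_i^0\cdot\nabla(\phi_sh_j^0)\,d\xi,$$
which is zero by Green's formula. The remaining terms cancel by (2.4). This proves the claim.

The matrix $b_{ij}=(b_i,h_j)$ is symmetric, because $A$ and $L^G$ are symmetric on $\mathcal H$. Put
$$E(x,y)=\sum_i\big[b_i(x)(wh_i)(y)+(wh_i)(x)b_i(y)\big]-\sum_{i,j}b_{ij}(wh_i)(x)(wh_j)(y).\tag{4.5}$$
This kernel is symmetric and bounded in $C^1$, and $|E(x,y)|\le C\varepsilon w(x)w(y)$. Orthonormality and the symmetry of $(b_{ij})$ give $\int E(\cdot,y)h_i(y)\,dy=b_i$. Hence
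$$\int E(\cdot,y)h(y)\,dy=Ah-L^Gh\qquad(h\in\mathcal H).$$
Taking $h=1$ shows that $\int E(x,y)\,dy=0$.

Set $K_z=G_s-E$. Then $L_zv=L^Gv+\int E(\cdot,y)v(y)\,dy$, which gives (4.4). For small $\varepsilon$, (4.3) follows from (2.3). ∎

Put $\Gamma_z=L_z-A_z$. The definitions, (4.2) and (4.4) give
$$\Gamma_z\mathcal H_z=\{0\},\qquad\int\Gamma_zv=0,\tag{4.6}$$
$$|\Gamma_zv|\le Cw_z\big(|v|+|\nabla v|+\|v\|_{H^1(D_z)}\big),\qquad\|\Gamma_zv\|_{H^1(X)}\le C\|v\|_{H^2(D_z)}.\tag{4.7}$$

### 4.3. The global kernels

Define
$$S_z(x,y)=\sum_i(wh_i)(x)\,(\chi h_i)(y)+\sum_l(\Gamma_zq_l)(x)\,\psi_l(y),$$
$$K=\int_XK_z\,d\mu(z),\qquad S=\int_XS_z\,d\mu(z).$$
The kernels $K_z$ and $S_z$ do not depend on the choice of orthonormal basis $(h_i)$, and they are measurable in $z$.

We check (K) and (S). Both patch kernels are supported where $|\xi_z|\le5/4$ in each variable, so $K$ and $S$ vanish for $|x-y|\ge3$. In $S_z$, the factors in $x$ are bounded in $C^1$ and the factors in $y$ are bounded in $C^2$. Together with Lemma 7 and (3.2), this gives the required regularity and upper bounds.

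The kernel $K$ is symmetric and nonnegative. If $|x-y|\le2/5$ and $\operatorname{dist}(z,x)\le1/4$, then $|\xi_z(x)|,|\xi_z(y)|\le4/5$. So (4.3) gives $K(x,y)\ge c$.

Finally, (4.6) gives $\int S_z(x,y)\,dx=\chi_z(y)(\Pi_z1)(y)=\chi_z(y)$. Hence $\int S(x,y)\,dx=1$.

**Lemma 8 (consistency).** For $u\in H^1(X)$,
$$Lu-Fu=\int_X\tau_z\,d\mu(z),\qquad\text{where }\tau_z=\Gamma_z(I-Q_z)u.$$
Moreover, $\tau_z=\Gamma_z(I-Q_z)(u-p)$ for every $p\in\mathcal P$.

*Proof.* By the definitions of $A_z$ and $Q_z$,
$$a(u,S_z(x,\cdot))=\big(A_zu+\nabla\chi_z\cdot\nabla u+\Gamma_zQ_zu\big)(x).$$
Integrate in $z$, use $\int\nabla\chi_z\,d\mu(z)=0$, and subtract the result from $Lu=\int L_zu\,d\mu(z)$. The last assertion follows from (4.1) and (4.6). ∎

## 5. Stability

This section uses only (K) and (S). Put
$$\mathcal E(v)=(Lv,v)=\tfrac12\iint K(x,y)(v(x)-v(y))^2dx\,dy,$$
$$\omega(x)=\int K(x,y)\,dy,\qquad Pv(x)=\frac1{\omega(x)}\int K(x,y)v(y)\,dy.$$
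Then $\omega\ge c$, $\|\omega\|_{C^1}\le C$, and
$$v=Pv+Lv/\omega.\tag{5.1}$$

**Lemma 9.**

(i) $\mathcal E(v)\le C\|\nabla v\|^2$ for $v\in H^1$.

(ii) $\|v-Pv\|^2+\|\nabla Pv\|^2\le C\mathcal E(v)$ for $v\in L^2$.

(iii) If $v\in L^2$ and $Lv\in H^1$, then $v\in H^1$ and $\|\nabla v\|\le C\big(\mathcal E(v)^{1/2}+\|Lv\|_{H^1}\big)$.

(iv) For $u\in H^1$ we have $\|Fu\|_{H^1}\le C\|\nabla u\|$. Equation (3.1) has a unique mean-zero solution in $L^2$, and this solution lies in $H^1$.

*Proof.* Let $I(t)=\iint_{\operatorname{dist}(x,y)\le t}(v(x)-v(y))^2$. Suppose $1/3\le t\le5$ and $\operatorname{dist}(x,y)\le3t/2$. The ball of radius $t/4$ about a midpoint of $x$ and $y$ lies in $B(x,t)\cap B(y,t)$. Averaging over this ball gives
$$(v(x)-v(y))^2\le C\int_{B(x,t)}(v(x)-v(z))^2dz+C\int_{B(y,t)}(v(y)-v(z))^2dz.$$
Integrating gives $I(3t/2)\le CI(t)$, and hence $I(5)\le CI(1/3)$. By (K), $cI(1/3)\le\mathcal E(v)\le CI(5)$, so these three quantities are comparable.

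For (i), the Poincaré inequality on patches and (3.2) give
$$I(1/3)\le C\int_X\iint_{D_z\times D_z}(v(x)-v(y))^2dx\,dy\,d\mu(z)\le C\|\nabla v\|^2.$$

For (ii), note that $\int\nabla_x\big(K(x,y)/\omega(x)\big)dy=0$. Therefore
$$|v-Pv|(x)+|\nabla Pv|(x)\le C\int_{B(x,5)}|v(x)-v(y)|\,dy.$$
The squared $L^2$ norm of the right side is at most $CI(5)$.

Part (iii) follows from (ii) and (5.1).

For (iv), the bound on $Fu$ follows from (S) and Schur's test. Also $\int Fu=a(u,1)=0$. The operator $L$ is self-adjoint, and it is a compact perturbation of multiplication by $\omega\ge c$. So it has closed range. Its kernel consists of the constants, by (K) and connectedness. Hence $L$ is invertible on the mean-zero functions in $L^2$. The solution lies in $H^1$ by (iii). ∎

## 6. Proof of Theorem 1

Let $e=u-u_\delta$. Then $\int e=0$, and $Le=\int\tau_z\,d\mu$ by Lemma 8.

Fix an integer $r\in[0,k]$ and assume $u\in H^{r+1}$. Let $\alpha_z$ be the $L^2(D_z)$ norm of the derivatives of $u$ of order $r+1$ in the coordinates $\xi_z$, and put $\alpha^2=\int\alpha_z^2\,d\mu$. These derivatives are $\varepsilon^{r+1}$ times the derivatives in the unscaled charts. So (3.2) gives
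$$\alpha\le C\varepsilon^{r+1-m/2}\|u\|_{H^{r+1}(M)}.\tag{6.1}$$

Repeated use of the Poincaré inequality (the Bramble–Hilbert lemma) gives $p_z\in\mathcal P$ with $\|u-p_z\|_{H^{r+1}(D_z)}\le C\alpha_z$. Put $\varphi_z=(I-Q_z)(u-p_z)$. Then
$$\tau_z=\Gamma_z\varphi_z,\qquad\|\varphi_z\|_{H^{r+1}(D_z)}\le C\alpha_z.\tag{6.2}$$

### Step 1: the gradient

For $v\in L^2$, let $\bar v_z$ be its mean with respect to the weight $w_z$. By (4.6), (4.7) and (4.3),
$$|(\tau_z,v)|=|(\tau_z,v-\bar v_z)|\le C\alpha_z\Big(\int w_z(v-\bar v_z)^2\Big)^{1/2}\le C\alpha_z(L_zv,v)^{1/2}.$$
Taking $v=e$ and integrating in $z$ gives $\mathcal E(e)\le C\alpha\,\mathcal E(e)^{1/2}$. Thus $\mathcal E(e)^{1/2}\le C\alpha$.

If $r\ge1$, then (4.7), (6.2) and (3.2) give $\|Le\|_{H^1}\le C\alpha$. Lemma 9(iii) yields
$$\|\nabla e\|\le C\alpha.\tag{6.3}$$

If $r=0$, then $\alpha$ is comparable to $\|\nabla u\|$. By Lemma 9(i) and (iv),
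$$\mathcal E(u_\delta)^{1/2}\le\mathcal E(u)^{1/2}+\mathcal E(e)^{1/2}\le C\|\nabla u\|,\qquad\|Lu_\delta\|_{H^1}\le C\|\nabla u\|.$$
Lemma 9(iii) gives $\|\nabla u_\delta\|\le C\|\nabla u\|$, so (6.3) holds in this case too. This inequality is invariant under dilation. Together with the Poincaré inequality on $M$ and Lemma 9(iv), it proves (a).

### Step 2: the $L^2$ norm

Let $v$ be the mean-zero solution of $a(v,\cdot)=(e,\cdot)$ on $H^1(X)$. Rescaling the $H^2$ estimate for the Neumann problem on $M$ gives $\|\nabla^2v\|+\varepsilon\|\nabla v\|\le C\|e\|$. Put
$$\gamma_z=\|\nabla^2v\|_{L^2(D_z)}+\varepsilon\|\nabla v\|_{L^2(D_z)}+\|e\|_{L^2(D_z)},$$
so that $\int\gamma_z^2\,d\mu\le C\|e\|^2$.

The Christoffel symbols of $\xi_z$ are $O(\varepsilon)$. Hence there is an affine polynomial $p$ with $\|v-p\|_{H^1(D_z)}\le C\gamma_z$. Since $(Tv)_l=(e,\psi_l)$, we have $|Tv|\le C\gamma_z$, and therefore $|Tp|\le C\gamma_z$. Thus $h=p-Q_zp$ satisfies
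$$h\in\mathcal H_z,\qquad\|v-h\|_{H^1(D_z)}\le C\gamma_z.\tag{6.4}$$

We now compute $(Lv,e)$ in two ways.

First, $L_zv=A_zv+\Gamma_z(v-h)$. The last term has mean zero, so its pairing with $e$ is at most $C\gamma_z\|\nabla e\|_{L^2(D_z)}$ in absolute value. By (4.2) and the equation for $v$,
$$(A_zv,e)=-(\nabla\chi_z\cdot\nabla v,e)+(e,\chi_z\Pi_ze).$$
Since $\Pi_z$ fixes constants, $\|\Pi_ze-e\|_{L^2(D_z)}\le C\|\nabla e\|_{L^2(D_z)}$. Integrating in $z$ and using $\int\chi_z\,d\mu=1$, we obtain
$$\big|(Lv,e)-\|e\|^2\big|\le C\|e\|\,\|\nabla e\|.\tag{6.5}$$

Second, $(Lv,e)=(Le,v)=\int(\tau_z,v)\,d\mu$. By (6.2) and (6.4), $|(\tau_z,v-h)|\le C\alpha_z\gamma_z$. By the symmetry of $L_z$, (4.4) and (4.2),
$$(\tau_z,h)=(A_zh,\varphi_z)-(A_z\varphi_z,h)=a(h,\theta_z),\qquad\text{where }\theta_z=\chi_z(\Pi_z\varphi_z-\varphi_z).$$
The function $\theta_z\in H^1(X)$ is supported in $D_z$, and $\|\theta_z\|_{H^1}\le C\alpha_z$. Therefore
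$$|a(h,\theta_z)|=|a(h-v,\theta_z)+(e,\theta_z)|\le C\alpha_z\gamma_z.$$
It follows that $|(Lv,e)|\le C\alpha\|e\|$. With (6.5) and (6.3), this gives
$$\|e\|\le C\alpha.\tag{6.6}$$

Returning to $M$ and using (6.1),
$$\|e\|_{L^2(M)}+\varepsilon\|\nabla e\|_{L^2(M)}=\varepsilon^{m/2}\big(\|e\|+\|\nabla e\|\big)\le C\varepsilon^{r+1}\|u\|_{H^{r+1}(M)}.$$
This proves (b) for integer $r$. The linear map $u\mapsto e$ extends to all of $H^1(M)$ by sending constants to zero. Interpolation gives (b) for real $r$.

### Step 3: the maximum norm

Let $\Lambda=\varepsilon^{r+1}\|u\|_{W^{r+1,\infty}(M)}$, which we may assume is finite and positive. Choose $p$ in Lemma 8 to be the Taylor polynomial of $u$ of degree $r$ at $z$. Then (4.7) gives $|\tau_z|\le C\Lambda w_z$, so $|Le|\le C\Lambda$. Using $\int\tau_z=0$ and (4.3) as in Step 1, we also get
$$|(Le,v)|\le C\Lambda\iint K(x,y)|v(x)-v(y)|\,dx\,dy\qquad(v\in L^2).\tag{6.7}$$

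Let $v=(e-t)_+$ and $V=\{e>t\}$. Since $K\ge0$, we have $\mathcal E(v)\le(Le,v)$. The integrand in (6.7) vanishes unless $x$ or $y$ lies in $V$. So Cauchy–Schwarz gives
$$\mathcal E(v)^{1/2}\le C\Lambda|V|^{1/2}.$$

Fix $q>2$ with $H^1(M)\subset L^q(M)$. Put $\varkappa=\frac12-\frac1q$ and $\vartheta=|V|/|X|$, and let $\bar v$ be the mean of $v$ over $X$. Apply Hölder's inequality and the Sobolev–Poincaré inequality on $M$ to $Pv$, and use Lemma 9(ii). This gives
$$\|v-\bar v\|_{L^2(V)}\le C(1+\varepsilon^{-1}\vartheta^\varkappa)\,\mathcal E(v)^{1/2}.$$
Also $\|\bar v\|_{L^2(V)}\le\vartheta\|v\|$. Consequently, if $\vartheta\le2^{-n}$ for an integer $n\ge1$, then
$$\|(e-t)_+\|\le\Lambda_n\big(2^{-n}|X|\big)^{1/2},\qquad\text{where }\Lambda_n=C\Lambda(1+\varepsilon^{-1}2^{-n\varkappa}).\tag{6.8}$$

By (6.6) and (6.1), $\|e\|\le C\Lambda|X|^{1/2}$. So there is $t_1=C\Lambda$ with $|\{e>t_1\}|\le|X|/2$. Set $t_{n+1}=t_n+2\Lambda_n$. By (6.8), Chebyshev's inequality and induction, $|\{e>t_n\}|\le2^{-n}|X|$ for all $n$.

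Take the first $n\ge1$ with $2^{-n}|X|\le1$. Then $n\le C\log(1/\varepsilon)$, so
$$t_n\le C\Lambda(n+\varepsilon^{-1})\le C\Lambda/\varepsilon,\qquad\|(e-t_n)_+\|\le C\Lambda/\varepsilon.$$
By (5.1),
$$e\le t_n+P(e-t_n)_++C\Lambda\le t_n+C\|(e-t_n)_+\|+C\Lambda\le C\Lambda/\varepsilon.$$
The same argument applies to $-e$. This proves (c) and completes the proof of Theorem 1. ∎

## 7. Lower bounds

**Proof of Theorem 2.** Work on $X$ and choose $z$ with $s(z)\ge2$. For $0<\lambda\le1$ let $u_0=\beta(\xi_z/\lambda)$, and let $u$ be $u_0$ minus its mean. Both $L$ and $F$ annihilate constants. Integrating by parts,
$$Le(x)=(Lu_0-Fu_0)(x)=\omega(x)u_0(x)-\int\big(K(x,y)-\Delta_yS(x,y)\big)u_0(y)\,dy.$$
By (K), (S) and Minkowski's inequality,
$$\|Le\|\ge c\|u_0\|-C\|u_0\|_{L^1}\ge c\lambda^{m/2}-C\lambda^m.$$
Fix $\lambda$ small, independently of $\varepsilon$, so that the right side is a positive constant.

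We have $\|Le\|\le C\|e\|$. By Cauchy–Schwarz and Lemma 9(i), we also have $\|Le\|^2\le C\mathcal E(e)\le C\|\nabla e\|^2$. Returning to $M$,
$$\|e\|_{L^2(M)}\ge c\varepsilon^{m/2},\qquad\|\nabla e\|_{L^2(M)}\ge c\varepsilon^{m/2-1}.$$
On the other hand, $\|u\|_{H^{r+1}(M)}\le C\varepsilon^{m/2-r-1}$ by scaling and interpolation. ∎

**Proof of Proposition 3.** The model of [6] uses the kernel $R_\delta(x,y)=(4\pi\delta^2)^{-m/2}R(|x-y|^2/4\delta^2)$. Here $R\in W^{2,\infty}$ is nonnegative, supported in $[0,1]$ and positive on $[0,\frac12]$. The kernel $\bar R_\delta$ is defined in the same way from $\bar R(t)=\int_t^\infty R$. Write $L^Rv(x)=\delta^{-2}\int_MR_\delta(x,y)(v(x)-v(y))\,dy$.

When $f=0$ on $\partial M$, the model reads
$$L^Ru_\delta(x)-\delta C_R\int_{\partial M}\Delta_{\partial M}\hat u_\delta(y)\,\frac{\zeta_\delta(x,y)}{\int_M\zeta_\delta(x',y)\,dx'}\,dy=\int_M\bar R_\delta(x,y)f(y)\,dy-\tilde f_\delta.\tag{7.1}$$
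We need only that $C_R$ and $\tilde f_\delta$ are constants, that $\hat u_\delta$ is a function on $\partial M$, and that $\zeta_\delta$ vanishes for $|x-y|>2\delta$.

Let $\rho=1-|x|$. Fix a smooth mean-zero function $v$ equal to $1$ on $\{\rho\le\frac12\}$. Fix a smooth cutoff $\eta$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $\delta\le\lambda\le1/20$, let $u$ be $\rho^3\eta(\rho/\lambda)$ minus its mean, and let $f=-\Delta u$. Then $\partial_nu=0$ and $f=0$ on $\partial M$.

The function $L^Rv$ has mean zero and vanishes on $\{\rho\le\frac12-2\delta\}$. Hence $\int_Mu\,L^Rv=0$. By Taylor's formula and the radial symmetry of the kernel, $|L^Rv|\le C$.

Multiply (7.1) by $v$ and integrate. The boundary term becomes a multiple of $\int_{\partial M}\Delta_{\partial M}\hat u_\delta=0$, and the constant $\tilde f_\delta$ drops out. Also $v=1$ within distance $2\delta$ of the support of $f$. With $W(y)=\int_M\bar R_\delta(x,y)\,dx$, we obtain
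$$\int_M(u_\delta-u)\,L^Rv=\int_MfW=\int_M\nabla u\cdot\nabla W.$$

The function $W$ is a convolution of two radially nonincreasing functions, so it is a nondecreasing function of $\rho$. It is constant for $\rho\ge2\delta$. Rescaling shows that, as $\delta\to0$,
$$W|_{\rho=\delta}-W|_{\rho=\delta/2}\longrightarrow(4\pi)^{-m/2}\int_{\{1/2<\xi_m<1\}}\bar R(|\xi|^2/4)\,d\xi>0.$$
Since $\partial_\rho u=3\rho^2$ for $\rho\le2\delta$, it follows that $\int_M\nabla u\cdot\nabla W\ge c\delta^2$. Therefore $\|u-u_\delta\|_{L^2}\ge c\delta^2$, with $c$ independent of $\lambda$.

Taking $\lambda=1/20$ proves (i). Taking $\lambda=\delta$, the function $f$ is bounded in $C^1$ and supported in a layer of width $3\delta$. So $\|f\|_{H^1}\le C\delta^{1/2}$, which proves (ii). ∎
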